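\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{times,mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\title{A Short Proof of the SDP Tightness Boundary\\ with Logarithmically Many Communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the semidefinite programming (SDP) relaxation for the balanced
stochastic block model with about \(\gamma\log m\) communities of size \(m\).
Guo, Fang, and Lu recently located the boundary at which this relaxation stops
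being tight, and found the exponent of its error beyond that boundary. We give
a short proof of both theorems at full strength. It rests on one observation:
within a fixed distance of the vertices with atypical degrees, the graph is a
forest rooted at those vertices plus a graph of bounded degree. The inequality
of arithmetic and geometric means on the edges of this forest gives tightness.
A single Gram matrix built on the same forest gives non-tightness. The proof
uses no resolvents, walk counts, Schur complements, or graph exploration.
\end{abstract}

\section{Introduction}

An SDP relaxation for community recovery is called tight when the planted
community matrix is its only optimizer. Tightness depends on two sources of
noise: rare vertices with unusual degrees, and the spectral norm of the centered
adjacency matrix. With logarithmically many communities the two have the same
order, and the threshold depends on how they interact.
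\citet[Open Problem~9.2]{Bandeira15} asked for this threshold, and
\citet{GFL26} determined it.

To describe their answer, take \(k\sim\gamma L\) communities of size \(m\),
where \(L=\log m\). Edges appear with probability \(\alpha L/m\) inside
communities and \(\beta L/m\) between them. A typical vertex has about
\(aL=(\alpha-\beta)L\) more neighbors in its own community than in any other,
and the noise has norm about \(2\sigma L=2\sqrt{\beta\gamma}\,L\). Apart from
critical cases, the SDP is tight exactly when \(a>2\sigma\) and no degree margin
falls below \(\tau L\), where \(\tau\) is the smaller root of
\(\tau+\sigma^2/\tau=a\).

The original proof, which is the only one we know of, treats the two directions
separately. For tightness, it estimates a resolvent on the low-margin vertices
by counting walks, and passes the estimate through a Schur complement into a
dual certificate. For non-tightness, it grows forests by a conditional
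exploration of the graph, centers a vector supported on them, and mixes two
Gram matrices to obtain a feasible point.

We obtain both directions from one breadth-first forest, rooted at all vertices
that have an atypical degree into some community. A first-moment bound shows
that the remaining edges near the roots form a graph of bounded degree, which is
negligible at scale \(L\). For tightness, we split each forest edge between its
endpoints so that a vertex pays \(\tau L\) for all its children and
\((\sigma^2/\tau)L\) for its parent. An ordinary vertex then pays \(aL\) and a
root pays only \(\tau L\), which explains the threshold. For non-tightness, we
note that every nonroot vertex is typical by definition. The forest therefore
already contains disjoint regular trees that are exactly balanced across
communities, and these support an explicit feasible improvement. Apart from
Chernoff bounds and Stirling's formula, our only input is the standard norm
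bound for sparse random matrices, which the original proof also uses.

\paragraph{Relation to prior work.}
Theorems~\ref{thm:main} and~\ref{thm:error} are due to \citet{GFL26}; only the
proof is new. We invoke none of their lemmas, but we keep several of their
ideas: counting small subgraphs with marked vertices, the second-moment count of
low-margin vertices, charging the error to those vertices, radial weights on
balanced trees, and moving Gram vectors toward a partner community or toward the
barycenter. Earlier, \citet{ABKK15} proved a sufficient condition for tightness
in terms of degree margins, and \citet{HWX16} showed that the SDP is suboptimal
for large \(\gamma\). Our identity~\eqref{eq:identity} plays the role of the
dual certificate of \citet{ABKK15}. Splitting the objective along the planted
subspace, and using a diagonal shift to bound errors, follow
\citet{FC19,FC19b}.

Deleting a few edges at each vertex to separate the neighborhoods of exceptional
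vertices into trees is a known method for the spectra of sparse random graphs.
See the pruned graph of \citet[Lemma~7.2]{ADK21}, and also \citet{HM23} and
\citet{BK26}. Lemma~\ref{lem:forest} is a fixed-radius form of that idea. The
edgewise bound on a tree and the localization at a layer of small mass are
classical devices, and radial test vectors are familiar from \citet{Nilli91}.

\section{Model and main results}
\subsection{Model, SDP, and error measures}

Fix \(\alpha>\beta>0\) and \(\gamma>0\). There are \(n=km\) vertices, divided
into communities \(C_1,\ldots,C_k\) of size \(m\), and \(c(i)\) is the label of
vertex \(i\). We let \(m\to\infty\) with
\begin{equation}
 L=\log m,\qquad k/L\to\gamma,\qquad p=\alpha L/m,\qquad q=\beta L/m.
 \label{eq:model}
\end{equation}
Distinct vertices are joined independently, with probability \(p\) if their
labels agree and \(q\) otherwise. Write \(A\) for the adjacency matrix,
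\(W=A-\E A\), and \(Z^*_{ij}=\one_{\{c(i)=c(j)\}}\). The relaxation is
\begin{equation*}
 V_m=\max_{Z\in\mathcal F}\langle A,Z\rangle,\qquad
 \mathcal F=\{Z\succeq0:\ Z_{ij}\ge0,\ Z_{ii}=1,\ Z\one=m\one\}.
 \tag{SDP}
\end{equation*}
The matrix error and the objective gain are
\[
 \mathcal E_m(Z)=\frac1{2nm}\sum_{i,j}|Z_{ij}-Z^*_{ij}|,\qquad
 \mathcal G_m=\frac{V_m-\langle A,Z^*\rangle}{nL}.
\]
For \(Z\in\mathcal F\), define the share of row \(i\) that lies in \(C_s\), and
the share that lies outside its own community, by
\[
 z_{is}=\frac1m\sum_{j\in C_s}Z_{ij},\qquad
 z_i=\sum_{s\ne c(i)}z_{is}=1-z_{i,c(i)}\in[0,1].
\]
Feasible entries lie in \([0,1]\), so
\begin{equation}
 n\,\mathcal E_m(Z)=\sum_i z_i.
 \label{eq:error}
\end{equation}

The community degrees and degree margins are
\[
 d_{i,s}=\sum_{j\in C_s}A_{ij},\qquad D_{i,s}=d_{i,c(i)}-d_{i,s},\qquad
 \Delta_i=\min_{s\ne c(i)}D_{i,s}.
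\]
Put \(a=\alpha-\beta\) and \(\sigma=\sqrt{\beta\gamma}\), and for
\(0\le x\le a\) let
\[
 I(x)=\alpha+\beta-\sqrt{x^2+4\alpha\beta}
      +x\log\frac{x+\sqrt{x^2+4\alpha\beta}}{2\alpha}.
\]
This function is continuous and strictly decreasing, with \(I(a)=0\). When
\(a\ge2\sigma\), let
\[
 \tau=\frac{a-\sqrt{a^2-4\sigma^2}}2\in(0,\sigma],\qquad\text{so that}\quad
 \tau+\sigma^2/\tau=a.
\]
An event holds with high probability if its probability tends to one. Implicit
constants may depend on any fixed parameter, but not on \(m\).

\subsection{Tightness and the error exponent}

The following are Theorems~2.1 and~2.2 of \citet{GFL26}.

\begin{theorem}[Tightness boundary]
\label{thm:main}
Assume \eqref{eq:model}. If \(a>2\sigma\) and \(I(\tau)>1\), then with high
probability \(Z^*\) is the unique optimizer of the SDP. If \(a<2\sigma\), or if
\(a\ge2\sigma\) and \(I(\tau)<1\), then with high probability \(Z^*\) is not an
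optimizer.
\end{theorem}

\begin{theorem}[Error exponent]
\label{thm:error}
Assume \eqref{eq:model}, \(a>2\sigma\), and \(r=I(\tau)<1\). Fix \(\nu>0\). With
high probability, the interval \([m^{-r-\nu},m^{-r+\nu}]\) contains
\(\mathcal G_m\), and it contains \(\mathcal E_m(Z)\) for every
\(Z\in\mathcal F\) with \(\langle A,Z\rangle\ge V_m-1\).
\end{theorem}

\section{Establishing the boundary and the exponent}

This section states the steps of the argument and deduces both theorems from
them. Appendices~\ref{app:prob}--\ref{app:lower} prove each step in full.

\subsection{The forest around the atypical vertices}

Fix \(\eps>0\) and an integer \(R\ge1\). Call a vertex \(i\) \emph{typical} if
\[
 |d_{i,c(i)}-\alpha L|\le\eps L\qquad\text{and}\qquad
 |d_{i,s}-\beta L|\le\eps L\quad\text{for all }s\ne c(i).
\]
All margins of a typical vertex lie in \([(a-2\eps)L,(a+2\eps)L]\). Let \(S\) be
the set of atypical vertices. The \emph{depth} of a vertex is its graph
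distance from \(S\), and \(B\) is the set of vertices of depth at most \(R\).
Give each vertex of \(B\setminus S\) a parent by choosing any neighbor of
smaller depth. This defines a forest on \(B\) whose set of roots is \(S\). An
edge with both ends in \(B\) is \emph{surplus} if it is not in the forest.

\begin{lemma}[Forest decomposition]
\label{lem:forest}
There are constants \(\eta>0\) and \(K\) such that, with high probability,
\(|B|\le m^{1-\eta/2}\) and every vertex meets fewer than \(K\) surplus edges.
\end{lemma}

\subsection{Upper bounds from the forest}

Roots have no parent edge to pay for. This gives the following refinement of the
norm bound on \(W\).

\begin{lemma}[Diagonal majorant]
\label{lem:majorant}
Fix \(\theta,\eps>0\). With high probability, for all \(y\in\mathbb R^n\),
\[
 y\T Wy\le L\sum_i\Bigl(\theta+\eps+\frac{\sigma^2}{\theta}\one_{\{i\notin S\}}\Bigr)y_i^2.
\]
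\end{lemma}

We take \(\theta\) slightly above \(\tau\) and subtract a corresponding diagonal
matrix from \(A\). This shifts the objective by a constant and shows that only
low-margin vertices can profit from leaving their community.

\begin{proposition}[Upper bound]
\label{prop:upper}
Assume \(a>2\sigma\) and fix \(u\in(\tau,a)\). There is \(\eps>0\) such that,
with high probability, every \(Z\in\mathcal F\) satisfies
\begin{equation}
 \langle A,Z-Z^*\rangle\le L^3\sum_{i:\,\Delta_i\le uL}z_i-\eps L\sum_i z_i.
 \label{eq:upper}
\end{equation}
\end{proposition}

\subsection{Lower bounds from the same forest}

Conversely, the trees rooted at margins below \(\tau L\) can be used to improve
the objective, by an amount of order \(L\) per tree.

\begin{proposition}[Lower bound]
\label{prop:lower}
Fix \(x\in(0,a)\) with \(I(x)<1\). If \(a\ge2\sigma\), assume also that
\(x<\tau\). For every fixed \(\nu>0\), with high probability,
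\[
 V_m-\langle A,Z^*\rangle\ge m^{1-I(x)-\nu}.
\]
\end{proposition}

\subsection{Proofs of the two theorems}

Let \(M_u=\#\{i:\Delta_i\le uL\}\). By Lemma~\ref{lem:counts}(i), for fixed
\(u\in(0,a)\) and \(\nu>0\) we have \(M_u\le m^{1-I(u)+\nu}\) with high
probability.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \(a>2\sigma\) and \(I(\tau)>1\), choose \(u\in(\tau,a)\) with \(I(u)>1\).
Then \(M_u=0\) with high probability. By \eqref{eq:upper} and \eqref{eq:error},
every feasible \(Z\ne Z^*\) has
\(\langle A,Z-Z^*\rangle\le-\eps Ln\,\mathcal E_m(Z)<0\).

In the two failure cases, apply Proposition~\ref{prop:lower}. Take \(x\) just
below \(a\) if \(a<2\sigma\), and just below \(\tau\) otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
We may assume \(\nu<1-r\). Choose \(0<x<\tau<u<a\) with \(I(x)<r+\nu/4\) and
\(I(u)>r-\nu/4\), and write \(G=V_m-\langle A,Z^*\rangle\). With high
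probability,
\[
 m^{1-r-\nu/2}\le G\le L^3M_u\le L^3m^{1-r+\nu/2},
\]
by Propositions~\ref{prop:lower} and~\ref{prop:upper}. If \(Z\in\mathcal F\) and
\(\langle A,Z\rangle\ge V_m-1\), then \(\langle A,Z-Z^*\rangle\ge G-1\ge0\).
Hence \eqref{eq:upper} and \eqref{eq:error} give
\[
 G-1\le L^3n\,\mathcal E_m(Z)\qquad\text{and}\qquad
 \eps Ln\,\mathcal E_m(Z)\le L^3M_u.
\]
Since \(L=m^{o(1)}\) and \(n=m^{1+o(1)}\), the theorem follows.
\end{proof}

\section{Discussion}

The low-margin vertices are selected by the same edges that produce the spectral
noise. The proof meets this dependence only in the first-moment bound of
Lemma~\ref{lem:forest}. Given that lemma and the estimates of
Appendix~\ref{app:prob}, both directions are deterministic. As in
\citet{GFL26}, the cases \(a=2\sigma\), \(I(\sigma)\ge1\) and \(a>2\sigma\),
\(I(\tau)=1\) remain undecided. We have not revisited their supplementary
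results on the limiting optimal value and on rounding to labels.

\appendix

\section{Probability and random-matrix inputs}
\label{app:prob}

\begin{lemma}[Norm and degrees]
\label{lem:norm}
With high probability, \(\|W\|\le(2\sigma+o(1))L\) and all degrees are at most
\((\sigma^2+o(1))L^2\).
\end{lemma}

\begin{proof}
Every degree has mean \(\bar d=(m-1)p+(n-m)q=(\sigma^2+o(1))L^2\). By Chernoff's
bound, it exceeds \((1+L^{-1/4})\bar d\) with probability \(o(1/n)\).

For the norm we use \citet[Theorem~2.7 and equation~(2.4)]{BBK20}. Let \(H\) be
a symmetric \(n\times n\) matrix with independent centered entries on and above
the diagonal. Suppose that \(\sum_j\E H_{ij}^2\le1\), \(\E H_{ij}^2\le\kappa/n\),
and \(|H_{ij}|\le1/q_0\), where \(\kappa\ge1\) and
\(1\le q_0\le n^{1/10}\kappa^{-1/9}\). Then, for universal constants \(C,c>0\)
and all \(t\ge0\),
\[
 \Prob\bigl(\|H\|>2+C\sqrt{\log n}/q_0+t\bigr)\le2e^{-cq_0^2t^2}.
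\]
Apply this to \(H=W/q_0\), with \(q_0=\bar d^{1/2}\), \(\kappa=np/\bar d=O(1)\),
and \(t=L^{-1/2}\).
\end{proof}

Given \(x\) and \(\eps\), call \(i\in C_1\cup C_2\) a \emph{seed} if
\[
 D_{i,\,3-c(i)}\le xL\qquad\text{and}\qquad
 d_{i,s}\ge(\beta-\eps)L\quad\text{for all }s.
\]

\begin{lemma}[Low-margin counts]
\label{lem:counts}
Fix \(x\in(0,a)\) and \(\eps,\nu>0\). With high probability:
\begin{itemize}
\item[(i)] at most \(m^{1-I(x)+\nu}\) vertices have \(\Delta_i\le xL\);
\item[(ii)] if \(I(x)<1\), each of \(C_1\) and \(C_2\) contains at least
\(m^{1-I(x)-\nu}\) seeds.
\end{itemize}
\end{lemma}

\begin{proof}
Let \(\lambda=\log\bigl((x+\sqrt{x^2+4\alpha\beta})/(2\alpha)\bigr)<0\), and put
\(\alpha'=\alpha e^{\lambda}\) and \(\beta'=\beta e^{-\lambda}\). Then
\[
 \alpha'-\beta'=x,\qquad \alpha'>\beta'>\beta,\qquad
 I(x)=\alpha+\beta-\alpha'-\beta'+\lambda x.
\]
For \(s\ne c(i)\), the exponential Markov inequality gives
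\begin{equation}
 \Prob(D_{i,s}\le xL)
 \le\exp\bigl\{-\lambda xL+(m-1)p(e^{\lambda}-1)+mq(e^{-\lambda}-1)\bigr\}
 \le e^p\,m^{-I(x)}.
 \label{eq:tail}
\end{equation}
There are \(m^{1+o(1)}\) pairs \((i,s)\), so Markov's inequality proves (i).

For (ii), by symmetry consider \(C_1\), and let \(\omega\) be the probability
that \(i\in C_1\) is a seed. It is a seed if
\[
 d_{i,1}=\lfloor\alpha'L\rfloor,\qquad d_{i,2}=\lceil\beta'L\rceil,\qquad
 \min_{s\ge3}d_{i,s}\ge(\beta-\eps)L.
\]
These three events are independent, and the last has probability \(1-o(1)\) by
Chernoff's bound. By Stirling's formula, the first two have probabilities
\(m^{-(\lambda\alpha'-\alpha'+\alpha)+o(1)}\) and
\(m^{-(-\lambda\beta'-\beta'+\beta)+o(1)}\). Hence
\(\omega\ge m^{-I(x)+o(1)}\), and \(m\omega\to\infty\).

For distinct \(i,j\in C_1\), the two seed events are independent given
\(A_{ij}\). Let \(\omega_0\) and \(\omega_1\) be their conditional probabilities
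when \(A_{ij}=0\) and \(A_{ij}=1\). Then \(\omega_0\le\omega/(1-p)\). Adding the
edge \(ij\) increases the margin, so \eqref{eq:tail} gives
\(\omega_1\le m^{o(1)}\omega\). Thus both vertices are seeds with probability
\((1-p)\omega_0^2+p\omega_1^2\le(1+o(1))\omega^2\). By Chebyshev's inequality,
\(C_1\) contains at least \(m\omega/2\) seeds with high probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Condition on all edge indicators inside a vertex set \(U\) of bounded size. The
vectors \((d_{i,s})_s\), for \(i\in U\), are then independent. Each \(d_{i,s}\)
is a binomial variable plus \(O(1)\), with mean \(\alpha L+O(1)\) or
\(\beta L+O(1)\). By Chernoff's bound and a union over \(s\), there is
\(\eta\in(0,1)\), depending only on \(\alpha,\beta,\eps\), such that for large
\(m\),
\begin{equation}
 \Prob(\text{\(h\) given vertices of \(U\) are all atypical}
       \mid\text{edges inside }U)\le m^{-\eta h}.
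 \label{eq:joint}
\end{equation}
In particular \(\E|S|\le nm^{-\eta}\). Lemma~\ref{lem:norm} gives
\(|B|\le L^{O(1)}|S|\) with high probability, so Markov's inequality proves the
bound on \(|B|\).

Let \(K=\lceil1/\eta\rceil\), and suppose some vertex meets \(K\) surplus edges.
Take these edges together with the forest paths from their \(K+1\) endpoints to
the roots. If the paths cover \(v\) vertices and reach \(h\) distinct roots,
they contain \(v-h\) edges. We obtain a subgraph with \(v\le(K+1)(R+1)\)
vertices and \(v-h+K\) edges, in which \(h\le K+1\) vertices are atypical. There
are boundedly many shapes for such a subgraph. By \eqref{eq:joint}, the expected
number of copies of each is at most
\[
 n^v\,p^{\,v-h+K}\,m^{-\eta h}=m^{(1-\eta)h-K+o(1)}
 \le m^{1-\eta(K+1)+o(1)}=o(1).\qedhere
\]
\end{proof}

\section{Diagonal majorant and upper bounds}
\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:majorant}]
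Choose \(R\) with \(5\sigma/\sqrt R\le\eps/2\), and assume the conclusions of
Lemmas~\ref{lem:forest} and~\ref{lem:norm}. Let \(y\) be a unit vector. For some
\(\ell\in\{1,\ldots,R\}\), the part of \(y\) at depth \(\ell\) has norm at most
\(1/\sqrt R\). Setting that part to zero changes \(y\T Wy\) by at most
\(2\|W\|/\sqrt R\le\eps L/2\). What remains is \(y'+y''\), where \(y'\) is
supported at depths below \(\ell\) and \(y''\) at depths above \(\ell\).

No edge joins these two supports. Also \(y'\) is supported in \(B\), so for any
\(w\) with \(\|w\|\le1\) we have \(|w\T(\E A)y'|\le p\sqrt{n|B|}=o(1)\).
Therefore
\[
 y\T Wy\le (y')\T Ay'+(y'')\T Wy''+\eps L/2+o(1).
\]
The vector \(y''\) vanishes on \(S\), and
\((y'')\T Wy''\le(\theta+\sigma^2/\theta+o(1))L\|y''\|^2\) because
\(2\sigma\le\theta+\sigma^2/\theta\).

In \((y')\T Ay'\), the surplus edges contribute at most \(K\|y'\|^2\). For a
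forest edge with parent \(i\) and child \(j\), use
\[
 2y'_iy'_j\le\frac{\theta}{\sigma^2L}(y'_i)^2+\frac{\sigma^2L}{\theta}(y'_j)^2.
\]
Each vertex has at most \((\sigma^2+o(1))L^2\) children and at most one parent,
and vertices of \(S\) have no parent. Summing gives
\[
 (y')\T Ay'\le L\sum_i\Bigl(\theta+o(1)
       +\frac{\sigma^2}{\theta}\one_{\{i\notin S\}}\Bigr)(y'_i)^2.
\]
All error terms are uniform in \(y\), so adding the bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Choose \(\theta\) with \(\tau<\theta<\min\{u,\sigma\}\). Then
\(\theta+\sigma^2/\theta<a\), so we can fix \(\eps>0\) with
\(\theta+9\eps\le u\) and \(\theta+\sigma^2/\theta+9\eps\le a\). Set
\[
 h_i=\begin{cases}(a-8\eps)L,&i\notin S,\\(u-8\eps)L,&i\in S,\end{cases}
 \qquad X=A-\diag(h).
\]
Assume the conclusions of Lemmas~\ref{lem:forest}, \ref{lem:majorant},
and~\ref{lem:norm}. In particular \(W\preceq\diag(h)\). Let \(Q=Z^*/m\) be the
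projection onto vectors that are constant on communities, and let
\(\Pi=\mathrm{Id}-Q\). Since \(\Pi(\E A)\Pi=-p\Pi\), we have \(\Pi X\Pi\preceq0\).

\emph{An identity for the objective.}
Let \(X_i(s)=\sum_{j\in C_s}X_{ij}\), and let \(\bar X_r(s)\) be its average
over \(i\in C_r\). The decomposition \(X=\Pi X\Pi+XQ+QX-QXQ\) gives, for
\(Z\in\mathcal F\),
\[
 \langle X,Z\rangle=\langle\Pi X\Pi,Z\rangle
   +\sum_{i,s}z_{is}\bigl(2X_i(s)-\bar X_{c(i)}(s)\bigr).
\]
Subtract the same formula for \(Z^*\). We have \(\diag Z=\diag Z^*\),
\(\Pi Z^*=0\), and \(\sum_sz_{is}=1\). Also \(X_i(c(i))-X_i(s)=D_{i,s}-h_i\) for
\(s\ne c(i)\). Hence
\begin{equation}
 \langle A,Z-Z^*\rangle=\langle\Pi X\Pi,Z\rangle
   -\sum_i\sum_{s\ne c(i)}z_{is}\psi_{is},
 \label{eq:identity}
\end{equation}
where
\[
 \psi_{is}=2(D_{i,s}-h_i)-\frac1m\sum_{j\in C_{c(i)}}(D_{j,s}-h_j).
\]
The first term on the right of \eqref{eq:identity} is nonpositive because
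\(Z\succeq0\).

\emph{The coefficients.}
The difference \(D_{j,s}-h_j\) lies in \([6\eps L,10\eps L]\) for typical \(j\),
and is \(O(L^2)\) for all \(j\). Since \(|S|\le m^{1-\eta/2}\), the average in
\(\psi_{is}\) is at most \(11\eps L\). If \(\Delta_i>uL\), then
\(D_{i,s}-h_i\ge6\eps L\) whether or not \(i\) is typical, so
\(\psi_{is}\ge\eps L\). For the other vertices, the crude bound
\(|\psi_{is}|=O(L^2)\) gives \(\psi_{is}\ge\eps L-L^3\). As \(z_{is}\ge0\),
inserting these bounds in \eqref{eq:identity} proves \eqref{eq:upper}.
\end{proof}

\section{Gram construction and lower bounds}
\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may assume \(\nu<1-I(x)\).

\emph{The weights.}
We first find a fixed \(R\ge1\) and weights \(w_0=1\) and
\(w_1,\ldots,w_R\in(0,1]\) such that
\[
 \Phi:=2\sigma\sum_{\ell=1}^Rw_{\ell-1}w_\ell-a\sum_{\ell=1}^Rw_\ell^2>x.
\]
If \(a<2\sigma\), take \(w_\ell=1\), so that \(\Phi=(2\sigma-a)R\). If
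\(a\ge2\sigma\), put \(\rho=\tau/\sigma\le1\) and
\(w_\ell=\rho^\ell(1-\ell/(R+1))\) for \(0\le\ell\le R+1\). Since
\(a=\sigma(\rho+1/\rho)\) and \(w_{R+1}=0\), expanding the squares shows that
\[
 \Phi=\tau-\frac\sigma\rho\sum_{\ell=1}^{R+1}(\rho w_{\ell-1}-w_\ell)^2
     =\tau-\frac\sigma\rho\sum_{\ell=1}^{R+1}\frac{\rho^{2\ell}}{(R+1)^2}
     \ge\tau-\frac{\tau}{R+1}.
\]
In either case \(\Phi>x\) for large \(R\). Now fix \(\eps>0\) so small that
\(2\eps<\min\{1,\beta,a-x\}\) and
\[
 \delta:=2(1-2\eps)\sqrt{(\beta-2\eps)\gamma}\,\sum_{\ell=1}^Rw_{\ell-1}w_\ell
         -(a+2\eps)\sum_{\ell=1}^Rw_\ell^2-x>0.
\]
From here on, assume the conclusions of Lemmas~\ref{lem:forest}
and~\ref{lem:counts}(ii) for these \(\eps\) and \(R\), and let \(m\) be large.

\emph{The trees.}
Choose \(N=\lceil m^{1-I(x)-\nu}\rceil\) seeds in each of \(C_1\) and \(C_2\).
Seeds are atypical because \(x<a-2\eps\), so they are roots of the forest. All
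their descendants are typical. Thus a seed or a descendant of a seed has at
least \((\beta-\eps)L\) neighbors in every community. If its depth is less than
\(R\), all but at most \(K\) of its neighbors are its children. Starting from
each chosen seed, we can therefore keep exactly
\(b=\lfloor(\beta-2\eps)L\rfloor\) children in each community at every step,
down to depth \(R\).

This gives \(2N\) disjoint trees with branching number \(d=kb\). In each tree,
the \(d^\ell\) vertices at depth \(\ell\ge1\) are split equally among the \(k\)
communities. Any edge between tree vertices that is not a tree edge is surplus.

\emph{The vectors.}
Let \(e_1,\ldots,e_k\) be the standard basis of \(\mathbb R^k\), and let
\(\bar e\) be their average. For a tree vertex \(i\) at depth \(\ell\), set
\[
 t_i=\eps w_\ell^2d^{-\ell},\qquad
 \pi_i=\begin{cases}e_{3-c(i)},&\ell=0,\\ \bar e,&\ell\ge1,\end{cases}\qquad
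 \xi_i=t_i(\pi_i-e_{c(i)}).
\]
Note that \(L^{-O(1)}\le t_i\le\eps\). Assign to the \(2N\) trees the vertices
of a regular simplex, that is, unit vectors with sum zero and pairwise inner
products \(-1/(2N-1)\). Let \(f_i\) be the vector assigned to the tree
containing \(i\). For vertices outside the trees, set \(t_i\), \(\xi_i\), and
\(f_i\) to zero. For every \(i\), the vector \(\phi_i=e_{c(i)}+\xi_i\) is a
probability vector, so we can define
\[
 y_i=\sqrt{1-\|\phi_i\|^2},\qquad v_i=(\phi_i,\,y_if_i),\qquad
 Z_{ij}=\langle v_i,v_j\rangle.
\]

\emph{Feasibility.}
The matrix \(Z\) is positive semidefinite with unit diagonal. The \(\xi_i\) of
the roots in \(C_1\) cancel those of the roots in \(C_2\). At each positive
depth the \(\xi_i\) sum to zero, because the communities are equally
represented. On the trees \(y_i\) depends only on depth, so
\(\sum_iy_if_i=0\) as well. Hence \(\sum_jv_j=(m\sum_se_s,0)\), which gives
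\(Z\one=m\one\).

An entry \(Z_{ij}=\langle\phi_i,\phi_j\rangle+y_iy_j\langle f_i,f_j\rangle\) can
be negative only if \(i\) and \(j\) lie in different trees, and then its second
term is at least \(-1/(2N-1)\). If one of them, say \(i\), is not a root, every
coordinate of \(\phi_i\) is at least \(t_i/k\), so
\(\langle\phi_i,\phi_j\rangle\ge t_i/k\). If both are roots, then
\(\langle\phi_i,\phi_j\rangle\ge\eps^2\). In both cases the first term is at
least \(L^{-O(1)}\), while \(N\) is at least a positive power of \(m\). Thus
\(Z_{ij}\ge0\) and \(Z\in\mathcal F\).

\emph{The objective.}
Write \(v_i=(e_{c(i)},0)+\zeta_i\), where \(\zeta_i=(\xi_i,y_if_i)\). Expanding
the inner products gives
\begin{equation}
 \langle A,Z-Z^*\rangle
 =-2\sum_{i\text{ in a tree}}t_i\sum_{s\ne c(i)}\pi_i(s)D_{i,s}
  +\sum_{i,j}A_{ij}\langle\zeta_i,\zeta_j\rangle.
 \label{eq:gain}
\end{equation}
The sum over \(s\) is at most \(xL\) for a root, and at most \((a+2\eps)L\) for
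any other tree vertex. The \(t_i\) at depth \(\ell\) of one tree add up to
\(\eps w_\ell^2\). So the first term of \eqref{eq:gain} is at least
\[
 -4N\eps L\Bigl(x+(a+2\eps)\sum_{\ell=1}^Rw_\ell^2\Bigr).
\]

For the second term, let \(i\) be a tree vertex. Since \(v_i\) is a unit vector,
\(\|\zeta_i\|^2=2t_i(1-\pi_i(c(i)))\), which lies in \([2t_i(1-1/k),2t_i]\).
Also \(\|\xi_i\|^2\le2t_i^2\), so
\(y_i^2=\|\zeta_i\|^2-\|\xi_i\|^2\ge2t_i(1-1/k-\eps)\). On a surplus edge we use
\(\langle\zeta_i,\zeta_j\rangle\ge-(t_i+t_j)\), for a total loss of at most
\(2K\sum_it_i=O(N)\). On a tree edge \(f_i=f_j\), so
\[
 \langle\zeta_i,\zeta_j\rangle\ge y_iy_j-2t_it_j
 \ge2(1-1/k-2\eps)\sqrt{t_it_j}.
\]
Each tree has \(d^\ell\) edges between depths \(\ell-1\) and \(\ell\), and their
values of \(\sqrt{t_it_j}\) add up to \(\eps\sqrt d\,w_{\ell-1}w_\ell\).
Counting both orientations, the second term of \eqref{eq:gain} is at least
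\[
 8N\eps(1-1/k-2\eps)\sqrt d\,\sum_{\ell=1}^Rw_{\ell-1}w_\ell-O(N).
\]
Finally, \(\sqrt d/L\to\sqrt{(\beta-2\eps)\gamma}\). Adding the two terms, we
conclude that
\[
 V_m-\langle A,Z^*\rangle\ge\langle A,Z-Z^*\rangle
 \ge4N\eps L\,(\delta-o(1))\ge m^{1-I(x)-\nu}.\qedhere
\]
\end{proof}

\end{document}
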